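\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbf E}\newcommand{\bi}{\mathbf i}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}\newcommand{\eps}{\varepsilon}
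\newcommand{\bG}{\bar\Gamma}
\newcommand{\cro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Corrections and fluctuations for long-range diffusions]{A cascade of deterministic corrections and Gaussian fluctuations for diffusions in long-range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting diffusions, long-range interaction, critical fluctuations, cumulants, Hoeffding decomposition, lattice sums}
\subjclass[2020]{60F05, 60K35, 60H10, 82C22}

\begin{abstract}
We study $N$ disordered diffusions on a periodic lattice of dimension $d$, with a pair interaction decaying like $|x_i-x_j|^{-\alpha}$, $0\le\alpha<d$. For $d=1$, Lu\c con and Stannat showed that the empirical measure has Gaussian fluctuations if $\alpha<\frac12$ and a deterministic leading correction if $\alpha>\frac12$. For every $\alpha<d$, we determine all the terms of the empirical measure down to the Gaussian scale. They consist of finitely many deterministic corrections, of orders $N^{-k(1-\alpha/d)}$, followed by a Gaussian field of order $N^{-1/2}$. The $k$th correction overtakes the noise at $\alpha=d(1-\frac1{2k})$, so the known transition is the first of an infinite sequence. The result includes all the critical points, holds on path space, and only requires a bounded measurable interaction. The method also gives a central limit theorem on graphs of degree $N^\beta$ for any $\beta>0$, below the threshold $\sqrt N$ of Shkolnikov and Yeung.
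\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large population behavior, up to and including the Gaussian scale, of the system of diffusions in $\R^m$
\begin{equation}\label{eq:sys}
\mathrm d\theta_{i,t}=c(\theta_{i,t},\omega_i)\dd t+\sum_{j\ne i}w_{ij}\,\Gamma(\theta_{i,t},\omega_i,\theta_{j,t},\omega_j)\dd t+\mathrm dB_{i,t},\qquad i\in\Lambda,\ t\in[0,T].
\end{equation}
Here $\Lambda$ has $N$ elements, $T$ is arbitrary, the $B_i$ are independent Brownian motions and the $\omega_i\in\R^n$ form an i.i.d.\ disorder. Our main object is the \emph{lattice model}
\begin{equation}\label{eq:lattice}
\Lambda=(\Z/L\Z)^d,\qquad N=L^d,\qquad x_i=\frac iL\in\bS:=(\R/\Z)^d,\qquad w_{ij}=\frac1N\Psi(x_i-x_j),
\end{equation}
where $\Psi(x)=|x|^{-\alpha}$ near the origin and $\alpha\in[0,d)$. We write $X_i=((\theta_{i,t})_{t\le T},\omega_i)$ and
\[
\nu_N:=\frac1N\sum_{i\in\Lambda}\delta_{(X_i,x_i)},\qquad \beta:=1-\frac\alpha d,\qquad \eps:=N^{-\beta}.
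\]
Thus $\eps$ is the strength of the interaction between nearest neighbors.

\subsection{Fluctuations around the McKean--Vlasov limit}

\subsubsection{The transition at $\alpha=\frac12$}
The convergence of the empirical measure to a McKean--Vlasov limit $\nu$ is due to Lu\c con and Stannat \cite{LS14}. In \cite{LS16} they considered $d=1$ and smooth coefficients, and proved two fluctuation theorems for the time marginals. If $\alpha<\frac12$, then $\sqrt N(\nu_N-\nu)$ converges to the Gaussian solution of a linear SPDE. If $\alpha>\frac12$, and both the state space and the support of the disorder are compact, then $N^{1-\alpha}(\nu_N-\nu)$ has a deterministic limit. They left two questions open. The first is the limit at $\alpha=\frac12$, where they only obtained $\nu_N-\nu=o(N^{-1/2}\ln N)$. The second is the nature of the next term when $\alpha>\frac12$, which they expected to be Gaussian and of order $N^{-1/2}$.

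\subsubsection{The full expansion}
Our main result, Theorem~\ref{th:main}, states that for all $d\ge1$ and $\alpha\in[0,d)$,
\begin{equation}\label{eq:intro}
\sqrt N\Big(\nu_N-\nu-\sum_{1\le k\le 1/(2\beta)}\eps^k\nu^{(k)}\Big)\longrightarrow\eta\qquad\text{in law},
\end{equation}
where the signed measures $\nu^{(k)}$ are deterministic and independent of $N$, and $\eta$ is a centered Gaussian field.

For $d=1$ this answers both questions. At $\alpha=\frac12$, $\sqrt N(\nu_N-\nu)$ converges to $\eta+\nu^{(1)}$. The prediction on the next term is correct for $\frac12<\alpha<\frac34$. It fails for $\alpha>\frac34$, where a second deterministic term comes first, and further terms come in at $\alpha=\frac56,\frac78,\dots$ The first correction is the error in a Riemann sum. The higher ones also involve correlations between nearby particles, and cannot be removed by adjusting the coupling constant (Proposition~\ref{prop:nonzero}).

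\subsubsection{Existing literature}
Besides \cite{LS16}, the closest work is that of Shkolnikov and Yeung \cite{SY}. For smooth coefficients, they prove a central limit theorem for a class of stochastic matrices $w$. Their denseness condition holds if $\max w_{ij}=o(N^{-1/2})$. It covers $\alpha<\frac12$ without disorder, and regular or Erd\H os--R\'enyi graphs of degree much larger than $\sqrt N$. Theorem~\ref{th:graphs} shows that, after centering, Gaussian fluctuations persist when $\max|w_{ij}|$ is any negative power of $N$. It also proves that the threshold $\sqrt N$ for centering at $\nu$ is sharp on Erd\H os--R\'enyi graphs, as expected in \cite{SY}. Other central limit theorems without exchangeability are in \cite{BBW,CLP,WZ}, and entropy bounds for general $w$ are in \cite{LYZ}.

Several of our tools come from the exchangeable case $w_{ij}=1/N$. The use of Girsanov's formula and the resolvent form of the variance go back to Sznitman \cite{Sz} and Shiga and Tanaka \cite{ST}. Expansions of the marginals in powers of $1/N$ were obtained by Paul and Pulvirenti \cite{PP} and, for diffusions with bounded interaction, by Hess-Childs and Rowan \cite{HR}. Duerinckx and Jabin \cite{DJ} first estimate the Hoeffding components of the density, and then deduce cumulant bounds and a central limit theorem. They reach arbitrary times through an a priori exponential bound, following Paul, Pulvirenti and Simonella \cite{PPS}. Proposition~\ref{prop:hoeff} is a version of that estimate on path space, for general $w$.

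The main new step is to turn this estimate into a convergent expansion over graphs whose coefficients do not depend on $w$ (Proposition~\ref{prop:diag}). The geometry then enters only through explicit lattice sums. Sums indexed by trees are used for mean-field limits in \cite{JPS}. Lattice sums such as \eqref{eq:zetaG} appear, under the name of graph zeta functions, in series expansions for quantum lattice models \cite{BR}.

\subsubsection{Comments and perspective}
We need neither compactness nor regularity of $\Gamma$, and drifts of FitzHugh--Nagumo type are allowed. The auxiliary two-particle process of \cite{LS16} plays no role here and is not studied. The proofs do use that the noise is nondegenerate, as it is in \cite{LS16,SY}. All results are averaged over the disorder and concern a fixed time horizon. The case $\alpha\ge d$, and graphs whose degree grows more slowly than every power of $N$, are not covered.

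\subsubsection{Outline of the paper}
Section~\ref{sec:main} contains the assumptions and the results. In Section~\ref{sec:tight} we state the expansion of the correlations and derive the moment bounds that give tightness. The limits are identified in Section~\ref{sec:conv}. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

Let $E=C([0,T],\R^m)\times\R^n$. For $X=(\theta,\omega)\in E$ we put $X_t=(\theta_t,\omega)$, and $(\cF_t)$ is the canonical filtration on $E$ or on a power of $E$. The bracket $\cro\cdot\cdot$ denotes integration against a measure or a scalar product. Constants $C$ never depend on $N$.

\subsection{Assumptions}\label{sec:ass}
The pairs $(\theta_{i,0},\omega_i)$ are i.i.d., with an arbitrary law $\xi_0$, and independent of the Brownian motions. The function $\Gamma$ is Borel and bounded. The drift $c$ is continuous and satisfies
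\[
(\theta-\theta')\cdot(c(\theta,\omega)-c(\theta',\omega))\le C|\theta-\theta'|^2 .
\]
The equation without interaction then has a unique strong solution \cite[Theorem~3.1.1]{PR}. By Girsanov's theorem, \eqref{eq:sys} has a weak solution, unique in law. Periodic coefficients give models on a torus, such as the Kuramoto model.

In the lattice model, $\Psi$ is even, equals $|x|^{-\alpha}$ for $0<|x|\le r_0$ with some $r_0\in(0,\frac12)$, and is continuous and locally $W^{d,\infty}$ on $\bS\setminus\{0\}$. For $d=1$ this includes the kernel $\operatorname{dist}(x,0)^{-\alpha}$ of \cite{LS16}. We set $s:=\int_\bS\Psi$ and
\begin{equation}\label{eq:chi}
\chi:=\lim_{R\to\infty}\Big(\sum_{z\in\Z^d\setminus\{0\}}\frac{\psi(z/R)}{|z|^{\alpha}}-\int_{\R^d}\frac{\psi(z/R)}{|z|^{\alpha}}\dd z\Big),\qquad \chi_2:=\sum_{z\in\Z^d\setminus\{0\}}|z|^{-2\alpha}.
\end{equation}
Here $\psi$ is a smooth radial function, equal to $1$ near $0$ and supported in $\{|x|<r_0\}$. The limit exists by Lemma~\ref{lem:riemann}, and $\chi_2$ is only used when $\alpha>d/2$. For $d=1$, the formula $\zeta(\alpha)=\lim_R(\sum_{1\le z\le R}z^{-\alpha}-\frac{R^{1-\alpha}}{1-\alpha})$ gives $\chi=2\zeta(\alpha)<0$, and $\chi_2=2\zeta(2\alpha)$.

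\subsection{The nonlinear process and its linearization}
Let $P$ be the law on $E$ of the solution of
\[
\mathrm d\theta_t=(c+s\,b_t)(X_t)\dd t+\mathrm dW_t,\qquad b_t(a):=\int\Gamma(a,a')\,\xi_t(\mathrm da'),\qquad \xi_t=\operatorname{Law}(X_t).
\]
It exists and is unique by the usual fixed point argument (see \cite{La}). Indeed, by Girsanov's theorem and Pinsker's inequality, the map from the input law to the output law satisfies $\Delta_{\rm out}(t)^2\le C\int_0^t\Delta_{\rm in}(u)^2\dd u$, where $\Delta(t)$ is the total variation distance on $\cF_t$. We put $\nu:=P\otimes\mathrm dx$, regard $W=W(X)$ as a Brownian motion on $(E,P)$, and define
\[
\bG_t(X,Y):=\Gamma(X_t,Y_t)-b_t(X_t),\qquad K(X,Y):=\int_0^T\bG_t(X,Y)\cdot\mathrm dW_t(X),
\]
and $K'(X,Y):=K(Y,X)$. Note that $\int\bG_t(X,Y)P(\mathrm dY)=0$.

We write $\|\cdot\|$ for the norm of $L^2(P^{\otimes p})$. For $y$ in this space, $y_t$ is its conditional expectation given $\cF_t$. We shall use the operators
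\begin{align*}
\cK y(X)&:=\int K(X,Y)y(Y)P(\mathrm dY)=\int_0^T\Big(\int\bG_t(X,Y)\,y_t(Y)P(\mathrm dY)\Big)\cdot\mathrm dW_t(X),\\
\cB y(X)&:=\int_0^Ty_t(X)\,b_t(X_t)\cdot\mathrm dW_t(X),\\
\cQ y(X)&:=\int_0^T\Big(\int\bG_t(X,Y)\,y_t(X,Y)P(\mathrm dY)\Big)\cdot\mathrm dW_t(X).
\end{align*}
By It\^o's isometry, each of them is a \emph{Volterra operator}. By this we mean a linear map $V$ such that
\begin{equation}\label{eq:volterra}
\|(Vy)_t\|^2\le4\|\Gamma\|_\infty^2\int_0^t\|y_u\|^2\dd u,\qquad t\le T.
\end{equation}
A product of $e$ Volterra operators has norm at most $C^e/\sqrt{e!}$. In particular we may define
\[
\cR:=(I-s\cK)^{-1},\qquad q:=\cQ(K+K')\in L^2(P).
\]

\subsection{Expansion of the mean}
In the lattice model, all the $X_i$ have the same law $P_N$. Put $\ell_N=\ln N$ if $1/\beta\in\{2,3,\dots\}$, and $\ell_N=1$ otherwise.

\begin{theorem}\label{th:mean}
Let $\alpha\in[0,d)$. There are centered functions $\rho_k\in L^2(P)$, $1\le k<1/\beta$, independent of $N$, such that
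\begin{equation}\label{eq:mean}
\Big\|\frac{\mathrm dP_N}{\mathrm dP}-1-\sum_{1\le k<1/\beta}\eps^k\rho_k\Big\|\le C\,\frac{\ell_N}N .
\end{equation}
They are given by the convergent series \eqref{eq:rhok}. For $\alpha>0$ and $\alpha>d/2$ respectively,
\begin{equation}\label{eq:rho12}
\rho_1=\chi\,\cR\cB1,\qquad \rho_2=\cR\big(\chi(\cK+\cB)\rho_1+s\,\cQ(\rho_1\otimes\rho_1)+\chi_2\,q\big).
\end{equation}
\end{theorem}

We set $\nu^{(k)}:=(\rho_kP)\otimes\mathrm dx$. The next proposition, proved in Section~\ref{sec:nonzero}, shows that these corrections do occur.

\begin{proposition}\label{prop:nonzero}
\begin{enumerate}
\item Suppose that $\Gamma$ is continuous and that $\bG_0\ne0$ in $L^2(P^{\otimes2})$. Then $q\ne0$, and $\rho_2\ne0$ for all $\alpha\in(d/2,d)$.
\item Let $d=1$ and $\alpha\in(\frac12,1)$. There is a model with smooth bounded coefficients in which the marginal of $\nu^{(k)}$ at time $T$ is nonzero for all $1\le k<1/\beta$. There is another in which this holds for all $2\le k<1/\beta$, although $P$ does not depend on $s$.
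\end{enumerate}
\end{proposition}

\subsection{Fluctuation results}
Let $\cG$ be an isonormal Gaussian process on $L^2(\nu)$. For $f\in L^2(\nu)$ define
\begin{gather*}
\bar f(X,x):=f(X,x)-\int f(\cdot,x)\dd P,\qquad \cA f(\cdot,x):=\int_\bS\Psi(x-x')\,\cK^*f(\cdot,x')\dd x',\\
\cro\eta f:=\cG\big((I-\cA)^{-1}\bar f\big).
\end{gather*}
The inverse is bounded, since $\|\cA^e\|\le\|\Psi\|_{L^1}^e\|\cK^e\|$. For functions with values in a separable Hilbert space $H$, the field $\eta$ acts coordinate by coordinate.

\begin{definition}\label{def:adm}
A family $F_t:E\times\bS\to H$, $t\in[0,T]$, is \emph{admissible} if $t\mapsto F_t(X,x)$ is continuous, the maps $x\mapsto F_t(\cdot,x)$ form a bounded subset of $C^d(\bS,L^8(P;H))$, and
\[
\sup_{x\in\bS}\|F_t(\cdot,x)-F_u(\cdot,x)\|_{L^8(P;H)}\le C|t-u|^{1/2}.
\]
\end{definition}

Constant families are allowed. In particular, every bounded measurable function of the trajectory and the disorder is admissible.

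\begin{theorem}\label{th:main}
Let $d\ge1$, $\alpha\in[0,d)$ and
\[
\eta_N:=\sqrt N\Big(\nu_N-\nu-\sum_{1\le k\le1/(2\beta)}\eps^k\nu^{(k)}\Big).
\]
Under the assumptions of Section~\ref{sec:ass}, for every admissible family, $(\cro{\eta_N}{F_t})_{t\le T}$ converges in law in $C([0,T],H)$ to a continuous version of $(\cro\eta{F_t})_{t\le T}$.
\end{theorem}

It follows that, in the same sense and for every $k\ge1$,
\[
\eps^{-k}\Big(\nu_N-\nu-\sum_{1\le j<k}\eps^j\nu^{(j)}\Big)\longrightarrow
\begin{cases}\nu^{(k)}+\eta&\text{if }\alpha=d(1-\frac1{2k}),\\[2pt] \nu^{(k)}&\text{if }\alpha>d(1-\frac1{2k}).\end{cases}
\]

\begin{remark}[Weighted Sobolev spaces]\label{rem:sob}
Let $\varpi=1+|\theta|^l+|\omega|^{l'}$. Let $H$ be the dual of the Sobolev space on $\R^{m+n}\times\bS$ with squared norm $\sum_{|a|\le j}\int|D^a\varphi|^2\varpi^{-2}$, where $j>\frac{m+n+d}2+d+1$. Take $F_t(X,x)=\delta_{(X_t,x)}$. By the Sobolev embedding on unit balls, a function of norm one satisfies $|D^a\varphi|\le C\varpi$ for $|a|\le d+1$. Put $\varpi^*=\sup_t\varpi(X_t)$ and $c^*=1+\sup_t|c(X_t)|$. Then the $x$-derivatives of $F_t$ up to order $d$ are bounded and Lipschitz with constant $C\varpi^*$, and
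\[
\|F_t-F_u\|_H\le C\varpi^*\,(1\wedge|\theta_t-\theta_u|)\le C\varpi^*\big(|W_t-W_u|+\sqrt{c^*|t-u|}\big).
\]
So the family is admissible if $\varpi^*\in L^p(P)$ for some $p>8$ and $\varpi^*\sqrt{c^*}\in L^8(P)$. Theorem~\ref{th:main} then gives convergence of the time marginals in $C([0,T],H)$. For the spaces used in \cite{LS16}, these two conditions follow by H\"older's inequality from the moment bounds stated in Section~2 of that paper. They hold for all $l,l'$ if $c$ has polynomial growth and $\xi_0$ has all moments.
\end{remark}

The time marginals $\cro{\eta_t}\varphi:=\cro\eta{\varphi(X_t,x)}$, and likewise $\nu^{(1)}_t$, solve closed equations. For $\varphi\in C_c^\infty(\R^{m+n}\times\bS)$, let
\[
\cL_t\varphi(a,x):=\Big(\tfrac12\Delta_\theta\varphi+(c+sb_t)\cdot\nabla_\theta\varphi\Big)(a,x)+\int\Psi(x-x')\,\nabla_\theta\varphi(a',x')\cdot\Gamma(a',a)\,\xi_t(\mathrm da')\dd x'.
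\]

\begin{proposition}\label{prop:spde}
We have
\begin{align}
\cro{\eta_t}\varphi&=\cro{\eta_0}\varphi+\int_0^t\cro{\eta_u}{\cL_u\varphi}\dd u+\cM_t(\varphi),\label{eq:spde}\\
\cro{\nu^{(1)}_t}\varphi&=\int_0^t\cro{\nu^{(1)}_u}{\cL_u\varphi}\dd u+\chi\int_0^t\cro{\nu_u}{b_u\cdot\nabla_\theta\varphi}\dd u\qquad(\alpha>0),\label{eq:nu1}
\end{align}
where $\cM$ is centered Gaussian and independent of $\eta_0$, with
$\bE\,\cM_t(\varphi)\cM_{t'}(\varphi')=\int_0^{t\wedge t'}\cro{\nu_u}{\nabla_\theta\varphi\cdot\nabla_\theta\varphi'}\dd u$.
\end{proposition}

Equation \eqref{eq:spde} is the SPDE found in \cite{LS16} for $\alpha<\frac12$, up to normalization (there are $2N$ particles in that paper). The critical limit $\eta+\nu^{(1)}$ solves it with the additional forcing term of \eqref{eq:nu1}.

\subsection{General interaction matrices}
Now let $w$ be any real matrix with zero diagonal, depending on $N$. Fix $s\in\R$, which determines $P$, and set
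\[
v_{ij}:=w_{ij}\quad(i\ne j),\qquad v_{ii}:=\sum_{j\ne i}w_{ij}-s .
\]
We assume that, for some $S\ge1$ and $\beta>0$,
\begin{equation}\label{eq:M}
\max_i\sum_j(|v_{ij}|+|v_{ji}|)\le S,\qquad\max_{i,j}|v_{ij}|\le\delta:=SN^{-\beta}.
\end{equation}
The observables now depend on $X$ only, and the limit field reduces to $\cro\eta f=\cG(\cR^*\bar f)$.

\begin{theorem}\label{th:graphs}
\begin{enumerate}
\item Assume \eqref{eq:M} and $\frac1N\sum_j(\sum_iw_{ij}-s)^2\to0$. For every admissible family independent of $x$, the process $N^{-1/2}\sum_i(F_t(X_i)-\bE F_t(X_i))$ converges in law in $C([0,T],H)$ to $\cro\eta{F_t}$.
\item Let $s=1$ and $w_{ij}=\mathbf 1_{i\sim j}/\deg(i)$ for a simple undirected graph. Suppose that, uniformly over the vertices, the degrees are $D(1+o(1))$ with $D=D_N\ge N^\beta$, and two distinct vertices have $o(D)$ common neighbors. Let $f\in L^8(P)$ and $m_N=\frac1N\sum_i\bar f(X_i)$. Then
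\[
\begin{aligned}
\sqrt N\,m_N&\to\cro\eta f+\lambda\cro{\cR q}f\ \text{ in law}&&\text{if }\sqrt N/D\to\lambda\in[0,\infty),\\
D\,m_N&\to\cro{\cR q}f\ \text{ in probability}&&\text{if }\sqrt N/D\to\infty .
\end{aligned}
\]
\end{enumerate}
\end{theorem}

By Chernoff's bound, (2) applies to almost every sequence of Erd\H os--R\'enyi graphs with $N^{\beta-1}\le p_N\to0$. Under the hypothesis of Proposition~\ref{prop:nonzero}(1), the bias $\cR q$ is nonzero.

\section{Correlation estimates and tightness}\label{sec:tight}

From now on we assume \eqref{eq:M}, with $N\ge3$ so large that $\delta\le1$.

\subsection{First estimates on $\Psi$}
In the lattice model $v_{ij}=v(i-j)$. We put $r:=v(0)$. We write $[z]=\max(1,|z|)$, where $|z|$ is the distance to $0$ in $\Lambda$ or in $\Z^d$.

\begin{lemma}\label{lem:riemann}
For $g\in W^{d,\infty}(\bS)$ we have $|\frac1N\sum_ig(x_i)-\int g|\le C\|g\|_{W^{d,\infty}}/N$. The limit in \eqref{eq:chi} exists, and
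\[
r=\chi\eps+O(1/N),\qquad|v(z)|\le C\eps[z]^{-\alpha}.
\]
In particular the lattice model satisfies \eqref{eq:M} with $\beta=1-\alpha/d$.
\end{lemma}

\begin{proof}
The Riemann sum is exact for trigonometric polynomials of degree less than $L$ in each variable. By Jackson's theorem, one of them lies within $CL^{-d}\|g\|_{W^{d,\infty}}$ of $g$ in the uniform norm. This proves the first claim.

Let $\chi(R)$ be the expression under the limit in \eqref{eq:chi}. Then
\[
R\chi'(R)=R^{-\alpha}\Big(\sum_{z\in\Z^d}h(z/R)-R^d\int h\Big),\qquad h(x):=-|x|^{-\alpha}x\cdot\nabla\psi(x).
\]
Since $h\in C_c^\infty(\R^d)$, Poisson's formula shows that this decays faster than any power of $R$. So $\chi(R)$ converges at the same speed. The first claim, applied to $\Psi(1-\psi)$, gives $r=\eps\chi(L)+O(1/N)$. The bound on $v(z)$ follows from $|\Psi(x)|\le C|x|^{-\alpha}$ and $1/N\le\eps$.
\end{proof}

\subsection{Expansion of the correlations}
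Let $Z$ be the density of the law of $(X_i)_{i\in\Lambda}$ with respect to $P^{\otimes\Lambda}$, and let $E_j$ denote integration of the variable $X_j$ against $P$. For $A\subset\Lambda$ we define the marginal density, the Hoeffding component and the cumulant density by
\[
Z^A:=\prod_{j\notin A}E_j\,Z,\qquad Z_A:=\prod_{j\in A}(1-E_j)\,Z^A,\qquad \kappa_A:=\sum_{\pi}\mu(\pi)\prod_{B\in\pi}Z^B .
\]
Here $\pi$ runs over the partitions of $A$, and $\mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. We have $Z=\sum_AZ_A$ and $Z_\emptyset=1$. M\"obius inversion gives
\begin{equation}\label{eq:cluster}
Z^A=\sum_\pi\prod_{B\in\pi}\kappa_B .
\end{equation}
For a tuple $\bi=(i_1,\dots,i_p)$ of distinct indices, $z_\bi,\kappa_\bi\in L^2(P^{\otimes p})$ stand for $Z_A,\kappa_A$ with $A=\{i_1,\dots,i_p\}$, viewed as functions of $(X_{i_1},\dots,X_{i_p})$. For example, $X_i$ has density $\kappa_i=1+z_i$, and $\kappa_{ij}=z_{ij}-z_i\otimes z_j$.

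\begin{proposition}\label{prop:hoeff}
There is $C=C(S,T,\|\Gamma\|_\infty)$ such that $\|Z_A\|^2\le(C\delta|A|)^{|A|}$ for all nonempty $A$.
\end{proposition}

The proof is in Section~\ref{sec:hoeff}. This bound contains no information on the geometry. It serves to truncate the hierarchy satisfied by the $Z_A$.

\begin{definition}
A \emph{$p$-graph} $G$ is a finite directed multigraph, with loops allowed, that has $p$ distinct numbered vertices, called roots, and at least one root in each connected component. Connectedness, paths and cycles are understood without regard to orientation. The other vertices are called internal. Let $e(G)$ be the number of edges. The \emph{order} $\operatorname{ord}(G)$ is $e(G)$ minus the number of internal vertices. For $\bi\in\Lambda^p$, not necessarily distinct, set
\[
t_G(\bi):=\sum_{\jmath}\ \prod_{\text{edges }a\to b}v_{\jmath(a)\jmath(b)},
\]
where $\jmath$ runs over all maps from the vertices to $\Lambda$ that send the roots to $i_1,\dots,i_p$. We write $|t|_G$ for the same sum with $|v_{ij}|$ in place of $v_{ij}$.
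\end{definition}

Choose a spanning forest with one root in each tree, bound the other edges by $\delta$, and sum starting from the leaves. This gives the first bound below. The second is obtained in the same way from a spanning tree:
\begin{equation}\label{eq:tree}
|t|_G(\bi)\le S^{e(G)}\delta^{\operatorname{ord}(G)},\qquad\sum_{i_2,\dots,i_p}|t|_G(\bi)\le S^{e(G)}\delta^{\operatorname{ord}(G)-p+1}\quad(G\text{ connected}).
\end{equation}
The last exponent is the number of edges outside the tree, so it is nonnegative. For $a\le p$, define a Volterra operator on $L^2(P^{\otimes p})$ by
\[
\cK_ay(X_1,\dots,X_p):=\int_0^T\Big(\int\bG_t(X_a,Y)\,y_t(X_1,\dots,X_{a-1},Y,X_{a+1},\dots,X_p)P(\mathrm dY)\Big)\cdot\mathrm dW_t(X_a).
\]

\begin{proposition}\label{prop:diag}
Fix an integer $M\ge2$. For $1\le p\le M$ there is a countable family $\cD_p$ of $p$-graphs $G$ of order at least one, possibly with repetitions, and coefficients $a_G\in L^2(P^{\otimes p})$, all independent of $\Lambda$ and $w$, with the following properties.
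\begin{enumerate}
\item $\sum_{G\in\cD_p}R^{e(G)}\|a_G\|<\infty$ for every $R>0$.
\item In $L^2(P^{\otimes p})$, uniformly over tuples $\bi$ of distinct indices,
\begin{align}
z_\bi&=\sum_{G\in\cD_p}t_G(\bi)\,a_G+O(\delta^{(M+1)/2}),\label{eq:zexp}\\
\kappa_\bi&=\sum_{G\in\cD_p\ \mathrm{connected}}t_G(\bi)\,a_G+O(\delta^{(M+1)/2})\qquad(p\ge2).\label{eq:kexp}
\end{align}
The implied constants depend only on $M,S,T,\|\Gamma\|_\infty$.
\item The graphs of order one in $\cD_2$ are paths joining the two roots. For $(i,j)\in\Lambda^2$, let $y_{ij}$ be the sum of $t_G(i,j)a_G$ over these paths. The paths with one edge contribute $v_{ij}K+v_{ji}K'$, and $(y_{ij})$ is the unique solution of
\begin{equation}\label{eq:y}
y_{ij}=v_{ij}K+v_{ji}K'+\sum_lv_{il}\,\cK_1y_{lj}+\sum_lv_{jl}\,\cK_2y_{il}.
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:diag}. Since $\delta$ is a negative power of $N$, a large $M$ makes the remainders smaller than any prescribed power of $N$. Hence (1), (2) and \eqref{eq:tree} give
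\begin{equation}\label{eq:summable}
\|z_i\|\le C\delta,\qquad\|z_{ij}-y_{ij}\|\le C\delta^2,\qquad\max_{i_1}\sum_{i_2,\dots,i_p}\|\kappa_\bi\|\le C_p\quad(p\ge1),
\end{equation}
where the indices are distinct.

\subsection{Lattice sums}
In the lattice model, the sum $t_G(i)$ attached to a $1$-graph does not depend on $i$. We denote it by $t_G$. Recall that a \emph{bridge} is an edge that lies on no cycle.

\begin{proposition}\label{prop:lattice}
There are a constant $C$ and numbers $c_k(G)$, independent of $N$, such that for every $1$-graph $G$ we have $|c_k(G)|\le C^{e(G)}$ and
\[
\Big|t_G-\sum_{0\le k<1/\beta}c_k(G)\,\eps^k\Big|\le C^{e(G)}\frac{\ell_N}N .
\]
If exactly $e'$ edges of $G$ are not bridges, then $|t|_G\le C^{e(G)}(\eps^{e'}+\ell_N/N)$.
\end{proposition}

The proof, with an explicit formula for $c_k(G)$, is in Section~\ref{sec:lattice}.

\subsection{Moment bounds}
For functions $F=(F_i)_{i\in\Lambda}$ from $E$ to $H$, put
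\[
\cS_N(F):=\frac1{\sqrt N}\sum_i\big(F_i(X_i)-\bE F_i(X_i)\big).
\]
In the lattice model, a function on $E\times\bS$ is identified with the family $F_i=F(\cdot,x_i)$.

\begin{proposition}\label{prop:moments}
We have
\begin{equation}\label{eq:four}
\bE\|\cS_N(F)\|_H^4\le C\max_i\|F_i\|_{L^8(P;H)}^4 .
\end{equation}
If the $f_i$ are real and uniformly bounded, and $\gamma_p$ is the $p$th moment of a standard Gaussian variable, then
\begin{equation}\label{eq:wick}
\bE\,\cS_N(f)^p=\gamma_p\,(\Var\cS_N(f))^{p/2}+O(N^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
Since $|\bE F_i(X_i)|\le\|1+z_i\|\,\|F_i\|_{L^2}$, we may assume that $\bE F_i(X_i)=0$, and likewise for $f_i$. Write
\[
N^{p/2}\,\bE\,\cS_N(f)^p=\sum_{i_1,\dots,i_p}\bE\prod_{a=1}^pf_{i_a}(X_{i_a}).
\]
Sort the tuples by their pattern of coincidences, and expand the joint density of the distinct particles by \eqref{eq:cluster}. This produces a number of terms that depends only on $p$. In each term the $p$ factors are divided into clusters: two factors are in the same cluster if their particles belong to the same block $B$.

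A cluster with a single factor integrates to zero. Any other cluster contributes at most $\|\kappa_B\|$ times the $L^2$ norm of the product of its factors. By \eqref{eq:summable}, the sum of this over the indices of the cluster is $O(N)$. The terms with fewer than $p/2$ clusters are therefore $O(N^{(p-1)/2})$.

In the remaining terms all clusters are pairs. The two indices of a pair may be equal or distinct, and in both cases the pair contributes $\Cov(f_i(X_i),f_j(X_j))$. Thus each pairing contributes a product of covariances, summed under the restriction that different pairs have disjoint indices. By \eqref{eq:summable}, $\max_i\sum_j|\Cov(f_i(X_i),f_j(X_j))|\le C$, so removing the restriction costs $O(N^{p/2-1})$. There are $\gamma_p$ pairings, and \eqref{eq:wick} follows.

For \eqref{eq:four}, apply the same expansion to $\cro{F_{i_1}}{F_{i_2}}_H\cro{F_{i_3}}{F_{i_4}}_H$. Terms that contain a cluster with a single factor vanish by multilinearity. In the others there are at most two clusters, and we bound the integrand by $\prod_a\|F_{i_a}\|_H$. By H\"older's inequality, the $L^2$ norm of a product of at most four factors is bounded by the product of their $L^8$ norms. The total is at most $CN^2\max_i\|F_i\|_{L^8}^4$.
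\end{proof}

For an admissible family, \eqref{eq:four} gives
\begin{equation}\label{eq:kolm}
\bE\|\cS_N(F_t)-\cS_N(F_u)\|_H^4\le C|t-u|^2 .
\end{equation}
By Kolmogorov's criterion and the Arzel\`a--Ascoli theorem, $(\cS_N(F_t))_{t\le T}$ is then tight in $C([0,T],H)$ as soon as it is tight in $H$ at each fixed time.

\section{Convergence of the fluctuation process}\label{sec:conv}

\subsection{Identification of the deterministic terms}
We use the first equation of the hierarchy \eqref{eq:hier} derived in Section~\ref{sec:hoeff}:
\begin{equation}\label{eq:level1}
z_i=v_{ii}\,\cB(1+z_i)+\sum_{j\ne i}w_{ij}\,(\cK z_j+\cQ z_{ij}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mean}]
Take $M\ge2/\beta$, so that the remainders in Proposition~\ref{prop:diag} are $O(1/N)$. Define
\begin{equation}\label{eq:rhok}
\rho_k:=\sum_{G\in\cD_1}c_k(G)\,a_G,\qquad 0\le k<1/\beta .
\end{equation}
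By Propositions~\ref{prop:diag} and~\ref{prop:lattice}, these series converge in $L^2(P)$, and $z:=\mathrm dP_N/\mathrm dP-1$ equals $\sum_k\eps^k\rho_k+O(\ell_N/N)$. Since $\ell_N/N=o(\eps^k)$ for $k<1/\beta$, this expansion determines the $\rho_k$ uniquely. As $z$ is centered and tends to $0$, the $\rho_k$ are centered and $\rho_0=0$. This proves \eqref{eq:mean}.

To obtain \eqref{eq:rho12}, let $G\in\cD_2$ be connected with $e(G)\ge2$. Form a $1$-graph $G^+$ by adding an edge from the first root to the second, and declaring the second root internal. At least three edges of $G^+$ are not bridges. Indeed, if $G$ has order one, then $G^+$ is a cycle of length $e(G)+1\ge3$. Otherwise $G$ contains a cycle, and $G^+$ contains in addition a cycle of length at least two through the new edge. Proposition~\ref{prop:lattice} now gives
\[
\sum_j|w_{0j}\,t_G(0,j)|\le|t|_{G^+}\le C^{e(G)+1}(\eps^3+\ell_N/N).
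\]
Insert $z_{0j}=z\otimes z+\kappa_{0j}$ and \eqref{eq:kexp} into \eqref{eq:level1}. Since $w$ is symmetric with row sums $s+r$,
\[
(I-s\cK)z=r\,\cB1+r(\cK+\cB)z+(s+r)\cQ(z\otimes z)+\Big(\sum_jw_{0j}^2\Big)q+O\Big(\eps^3+\frac{\ell_N}N\Big).
\]
Here $r=\chi\eps+O(1/N)$. Proposition~\ref{prop:lattice} for a double edge gives $\sum_jw_{0j}^2=O(\eps^2+\ell_N/N)$. If $\alpha>d/2$, splitting the sum at $|j|=r_0L$ gives more precisely
\begin{equation}\label{eq:powers}
\sum_jw_{0j}^p=\eps^p\sum_{j\in\Z^d\setminus\{0\}}|j|^{-p\alpha}+O(N^{1-p}),\qquad p\ge2 .
\end{equation}
Comparing the coefficients of $\eps$ and of $\eps^2$ yields \eqref{eq:rho12}.
\end{proof}

\subsection{Identification of the Gaussian term}
The following proposition is proved in Section~\ref{sec:variance}.

\begin{proposition}\label{prop:variance}
If the $f_i$ are real and uniformly bounded, and $\bar f_i=f_i-\int f_i\dd P$, then
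\begin{equation}\label{eq:variance}
\Var\cS_N(f)=\frac1N\sum_j\Big\|\sum_{e\ge0}\sum_i(v^e)_{ij}\,(\cK^*)^e\bar f_i\Big\|^2+O(\delta).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: centering.} Let $k_*=\lfloor1/(2\beta)\rfloor$. Apply Lemma~\ref{lem:riemann} to $x\mapsto\int F_t(\cdot,x)\dd P_N$, tested against unit vectors of $H$, and then apply Theorem~\ref{th:mean}. We obtain the deterministic bound
\[
\sup_{t\le T}\|\cro{\eta_N}{F_t}-\cS_N(F_t)\|_H\le C\sqrt N\,(\eps^{k_*+1}+\ell_N/N).
\]
It tends to zero, because $(k_*+1)\beta>\frac12$. It remains to study $\cS_N(F_t)$.

\emph{Step 2: real observables.} Let $f$ be real, with $x\mapsto f(\cdot,x)$ continuous into $L^8(P)$. For any continuous $g:\bS\to L^2(P)$,
\[
\max_j\Big\|\sum_iv_{ij}\,g(x_i)-(\Psi*g)(x_j)\Big\|\to0 .
\]
Indeed, the points within distance $a$ of $x_j$ contribute $O(a^{d-\alpha}+\eps)$ to both terms, and $\Psi$ is uniformly continuous away from $0$. By induction, $\sum_i(v^e)_{ij}(\cK^*)^e\bar f_i-\cA^e\bar f(\cdot,x_j)\to0$ uniformly in $j$, for every $e$. Both terms are $O(C^e/\sqrt{e!})$.

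If $f$ is bounded, \eqref{eq:variance} thus gives $\Var\cS_N(f)\to\|(I-\cA)^{-1}\bar f\|^2_{L^2(\nu)}$. By \eqref{eq:wick} and the method of moments, $\cS_N(f)\to\cro\eta f$ in law. In general, the truncations $(-R)\vee f\wedge R$ converge to $f$ in $L^8(P)$ as $R\to\infty$, uniformly in $x$ by Dini's theorem. By \eqref{eq:four} and the continuity of $\eta$ on $L^2(\nu)$, the convergence in law extends to $f$.

\emph{Step 3: admissible families.} By linearity and Step~2, $\cS_N(F)\to\cro\eta F$ in law when $H$ has finite dimension and $x\mapsto F(\cdot,x)$ is continuous into $L^8(P;H)$. For general $H$, the projections of $F$ on the first vectors of an orthonormal basis converge to $F$ in $L^8(P;H)$, again uniformly in $x$. So \eqref{eq:four} gives the same conclusion. Taking $F=(F_{t_1},\dots,F_{t_k})$ proves convergence of the finite-dimensional distributions. Tightness follows from \eqref{eq:kolm}.
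\end{proof}

\subsection{The limiting equations}
\begin{proof}[Proof of Proposition~\ref{prop:spde}]
Fix $t$ and $\varphi$, and set
\[
f:=\varphi(X_t,x)-\varphi(X_0,x)-\int_0^t\cL_u\varphi(X_u,x)\dd u,\qquad g:=\int_0^t\nabla_\theta\varphi(X_u,x)\cdot\mathrm dW_u(X).
\]
By It\^o's formula, $g-f$ is the time integral of the nonlocal part of $\cL_u\varphi(X_u,x)$. By It\^o's isometry,
\[
(\cK^*g(\cdot,x'))(X)=\int_0^t\!\!\int\nabla_\theta\varphi(Y_u,x')\cdot\bG_u(Y,X)\,P(\mathrm dY)\dd u .
\]
Hence $\cA g$ is the centered version of $g-f$, that is, $\bar f=(I-\cA)g$. Therefore $\cro\eta f=\cG(g)=:\cM_t(\varphi)$. This is \eqref{eq:spde}, and $\cM$ has the stated covariance. The operator $\cK^*$ vanishes on $\cF_0$-measurable functions, so $\cro{\eta_0}\varphi$ is the image under $\cG$ of such a function. These functions are orthogonal to all stochastic integrals, which gives the independence. Finally,
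\[
\cro{\nu^{(1)}}f=\Big\langle\rho_1,(I-s\cK^*)\int g\dd x\Big\rangle=\chi\Big\langle\cB1,\int g\dd x\Big\rangle=\chi\int_0^t\cro{\nu_u}{b_u\cdot\nabla_\theta\varphi}\dd u.\qedhere
\]
\end{proof}

\subsection{Convergence for general matrices}
\begin{proof}[Proof of Theorem~\ref{th:graphs}]
(1) Give $\R^\Lambda$ the norm $(\frac1N\sum_ih_i^2)^{1/2}$. Then $v$ has operator norm at most $S$, and $v^\top\mathbf 1-s\mathbf 1\to0$. Hence $(v^\top)^e\mathbf 1-s^e\mathbf 1\to0$ for each $e$. For $f_i=f$ bounded, \eqref{eq:variance} therefore converges to $\|\cR^*\bar f\|^2$. The rest of Steps~2 and~3 above is unchanged.

(2) Here $v=w$, the hypotheses of (1) hold, and the first two bounds in \eqref{eq:summable} hold with $\delta$ replaced by $C/D$. By (1), it suffices to show that $z_i=D^{-1}\cR q+o(1/D)$ uniformly in $i$.

Let $J$ be the adjacency matrix. By assumption $(J^2)_{ij}=o(D)$ for $i\ne j$. Since $(J^2)_{ii}=O(D)$, it follows that $(J^3)_{ij}=o(D^2)$ for all $i,j$. Thus, for $i\ne j$, a path $G$ with $e\ge2$ edges between the roots satisfies
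\[
|t|_G(i,j)\le(C/D)^e(J^e)_{ij}\le C'^{\,e}\,o(1/D),
\]
where the $o(\cdot)$ is uniform in $e,i,j$. By Proposition~\ref{prop:diag} and \eqref{eq:summable}, $z_{ij}=w_{ij}K+w_{ji}K'+o(1/D)$. Both $\sum_jw_{ij}^2$ and $\sum_jw_{ij}w_{ji}$ equal $(1+o(1))/D$. So \eqref{eq:level1} becomes
\[
z_i=\sum_jw_{ij}\,\cK z_j+D^{-1}q+o(1/D).
\]
Iterating this identity, with $w\mathbf 1=\mathbf 1$ and $\sum_e\|\cK^e\|<\infty$, gives the claim.
\end{proof}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:hoeff} and~\ref{sec:diag} use only the first bound of \eqref{eq:M} and $\max|v_{ij}|\le\delta\le1$. No relation between $\delta$ and $|\Lambda|$ is needed there.

\subsection{Proof of Proposition~\ref{prop:hoeff}}\label{sec:hoeff}
We work under $P^{\otimes\Lambda}$, where the $W_i:=W(X_i)$ are independent Brownian motions. The time variable is omitted in the integrands. Put $g_{ij}=\bG_t(X_i,X_j)$ for $i\ne j$ and $g_{ii}=b_t(X_{i,t})$. The drift of particle $i$ in \eqref{eq:sys} differs from its drift under $P$ by $h_i=\sum_jv_{ij}g_{ij}$, and $|h_i|\le2S\|\Gamma\|_\infty$. By Girsanov's theorem, $Z$ is square integrable and
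\begin{equation}\label{eq:girs}
Z_t=1+\sum_i\int_0^tZ\,h_i\cdot\mathrm dW_i .
\end{equation}
For a square integrable adapted process $h$,
\begin{equation}\label{eq:fubini}
E_j\int h\cdot\mathrm dW_i=\mathbf 1_{j\ne i}\int(E_jh)\cdot\mathrm dW_i .
\end{equation}
This is clear for simple processes and extends by isometry.

\emph{Step 1: an a priori bound.} By \eqref{eq:girs} and \eqref{eq:fubini},
\[
Z^A_t=1+\sum_{i\in A}\int_0^t\Big(\prod_{j\notin A}E_j\Big)(Zh_i)\cdot\mathrm dW_i .
\]
Since $Z\ge0$, each integrand is bounded by $2S\|\Gamma\|_\infty Z^A$. Moreover $Z_A$ is an orthogonal projection of $Z^A$. Gronwall's lemma gives
\begin{equation}\label{eq:apriori}
\|Z_A\|^2\le\|Z^A\|^2\le C_0^{|A|},\qquad C_0:=\exp(4S^2\|\Gamma\|_\infty^2T).
\end{equation}

\emph{Step 2: the hierarchy.} Let $A\ne\emptyset$. By \eqref{eq:girs} and \eqref{eq:fubini},
\[
Z_A=\sum_{i\in A}\sum_jv_{ij}\int_0^T\Big(\prod_{l\in A\setminus\{i\}}(1-E_l)\prod_{l\notin A}E_l\Big)(g_{ij}Z)\cdot\mathrm dW_i .
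\]
The projections with $l\notin\{i,j\}$ commute with multiplication by $g_{ij}$. In $Z=\sum_{A'}Z_{A'}$ they retain the sets $A'$ that agree with $A$ outside $\{i,j\}$. If $j\notin A$, the sets $A'$ that do not contain $j$ disappear as well, because $E_jg_{ij}=0$. Therefore
\begin{equation}\label{eq:hier}
\begin{split}
Z_A=\sum_{i\in A}\int_0^T\Big\{&\sum_{j\notin A}v_{ij}\,E_j\big[g_{ij}\big(Z_{A\cup\{j\}}+Z_{(A\setminus\{i\})\cup\{j\}}\big)\big]+v_{ii}\,g_{ii}\big(Z_A+Z_{A\setminus\{i\}}\big)\\
&+\sum_{j\in A\setminus\{i\}}v_{ij}\sum_{B\subset\{i,j\}}(1-E_j)\big[g_{ij}Z_{A\setminus B}\big]\Big\}\cdot\mathrm dW_i .
\end{split}
\end{equation}
For $A=\{i\}$ this is \eqref{eq:level1}.

Let $\phi_p(t)=\max_{|A|=p}\|(Z_A)_t\|^2$, with $\phi_0=1$, and with $\phi_p=0$ for $p<0$ or $p>|\Lambda|$. In \eqref{eq:hier}, with $|A|=p$, we bound the sum of the weights by $S$ in the terms indexed by sets of size $p$ or $p+1$. The other terms have $j\in A$, and there we bound it by $p\delta$. It\^o's isometry gives a constant $C_1\ge1$ such that
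\begin{equation}\label{eq:ineq}
\phi_p(t)\le C_1\,p\int_0^t\big(\phi_{p+1}+\phi_p+(p\delta)^2(\phi_{p-1}+\phi_{p-2})\big)\dd u,\qquad p\ge1 .
\end{equation}

\emph{Step 3: a barrier.} Let $\lambda=10\,C_0C_1$ and $\Phi_p(t)=(p\delta\exp(\lambda t))^p$, with $\Phi_0=1$ and $\Phi_{-1}=0$. For $1\le p\le|\Lambda|$, the function $\phi_p$ is continuous and $\phi_p(0)=0<\Phi_p(0)$. Suppose that $\phi_p(t_*)=\Phi_p(t_*)$ for some such $p$ and some $t_*\le T$, and take $t_*$ minimal. By \eqref{eq:apriori}, $p\delta\exp(\lambda t_*)\le C_0$. Hence, on $[0,t_*]$,
\[
\Phi_{p+1}\le6C_0\Phi_p,\qquad(p\delta)^2\Phi_{p-1}\le C_0\Phi_p,\qquad(p\delta)^2\Phi_{p-2}\le\Phi_p .
\]
On this interval $\phi_l\le\Phi_l$ for all $l$. So \eqref{eq:ineq} gives
\[
\phi_p(t_*)\le9C_0C_1\,p\int_0^{t_*}\Phi_p\dd u\le\tfrac9{10}\Phi_p(t_*),
\]
a contradiction. Thus $\phi_p(T)\le\Phi_p(T)$ for all $p$. \qed

\subsection{Proof of Proposition~\ref{prop:diag}}\label{sec:diag}
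\emph{Step 1: truncation.} For a tuple $\bi$ of $p\ge1$ distinct indices, \eqref{eq:hier} writes $z_\bi$ as a sum of terms of three types:
\[
\text{(I)}\ \ \sum_{j\notin\bi}v_{i_aj}\,Vz_{(\bi,j)},\qquad\text{(II)}\ \ \sum_{j\notin\bi}v_{i_aj}\,\cK_az_{\bi[a\to j]},\qquad\text{(III)}\ \ v_{i_ai_b}\,Vz_{\bi\setminus B}.
\]
Here $a,b\le p$ may be equal and $B\subset\{a,b\}$. The tuple $\bi[a\to j]$ has $j$ in place of $i_a$, and $\bi\setminus B$ is obtained by deleting the positions in $B$. Each $V$ is a Volterra operator that depends on the type and on $p,a,b,B$, but not on $\bi$, $\Lambda$ or $w$.

Consider families $h=(h_\bi)$ indexed by tuples of distinct indices of length at most $M$. Define $(\cT h)_\bi$ by the sum above with $h$ in place of $z$, omitting the terms (I) when $p=M$, and set $(\cT h)_\emptyset=0$. By \eqref{eq:volterra} and the bound on the row sums,
\[
\max_\bi\|((\cT h)_\bi)_t\|^2\le C_M\int_0^t\max_\bi\|(h_\bi)_u\|^2\dd u .
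\]
So $\|\cT^e\|\le(C_MT)^{e/2}/\sqrt{e!}$ for the maximum norm. Let $h^0_\emptyset=1$ and $h^0_\bi=0$ otherwise. Then $z=h^0+\cT z+h^1$, where $h^1$ collects the omitted terms. By Proposition~\ref{prop:hoeff}, $h^1=O(\delta^{(M+1)/2})$. Hence
\begin{equation}\label{eq:picard}
z=\sum_{e\ge0}\cT^eh^0+O(\delta^{(M+1)/2}).
\end{equation}

\emph{Step 2: graphs.} We show by induction that $(\cT^eh^0)_\bi$ is a sum of at most $C_M^e$ terms $t_G(\bi)a_G$. In each term, $G$ is a $p$-graph with $e$ edges, and $\pm a_G$ is a product of $e$ Volterra operators applied to $1$. The list of terms depends only on $M$, $e$ and $p$. For $e=0$ there is only the empty graph.

In (I) and (II), write the sum over $j\notin\bi$ as the sum over $j\in\Lambda$ minus the terms $j=i_b$, $b\le p$. This is legitimate because $t_G$ is defined on all tuples. Each resulting term is again of the form $t_{G'}(\bi)a_{G'}$, where $G'$ is obtained from $G$ by one of the following moves.
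\begin{itemize}
\item[(I)] Add an edge from root $a$ to root $p+1$, and declare the latter internal.
\item[(II)] Declare root $a$ internal, create a new root $a$, and add an edge from the new root to the old one.
\item[(I$'$), (II$'$)] Perform (I) or (II), and then merge the vertex that has just become internal with root $b$. The coefficient takes a minus sign.
\item[(III)] Insert new roots at the positions in $B$, and add an edge from root $a$ to root $b$.
\end{itemize}
Every component still contains a root, and the number of available moves is bounded in terms of $M$. This completes the induction. Let $\cD_p$ be the list of all the $p$-graphs so obtained. Since $\|a_G\|\le C^{e(G)}/\sqrt{e(G)!}$, we obtain (1), and \eqref{eq:picard} is \eqref{eq:zexp}.

\emph{Step 3: graphs of order one.} Moves (I) and (II) preserve the order, and the other moves increase it by one. The first move is necessarily (III), so all graphs have order at least one. This first move produces either a loop on one root, or an edge between two roots. In the second case the coefficient is $K$ or $K'$, according to the orientation.

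A graph of order one is built from there by moves (I) and (II) only. Move (I) decreases the number of roots and move (II) preserves it. So the graphs of order one in $\cD_2$ are exactly those obtained from a single edge by moves (II). They are paths between the roots, and their sum is the Picard series of \eqref{eq:y}. Uniqueness follows from \eqref{eq:volterra} and Gronwall's lemma. This proves (3).

\emph{Step 4: cumulants.} Let $p\ge2$. A joint cumulant vanishes when one of its arguments is constant, so $E_l\kappa_A=0$ for $l\in A$ when $|A|=p$. Applying $\prod_{l\in A}(1-E_l)$ to the definition of $\kappa_A$ therefore gives
\[
\kappa_A=\sum_\pi\mu(\pi)\prod_{B\in\pi}Z_B .
\]
Consider $p$ independent copies of the particle system. Together they form a system \eqref{eq:sys} on $\Lambda\times\{1,\dots,p\}$, with a block diagonal matrix and the same $s$, $S$ and $\delta$. Given a partition $\pi$ of $\{1,\dots,p\}$, place the indices $i_1,\dots,i_p$ in these copies, using one copy for each block. The corresponding Hoeffding component is $\prod_{B\in\pi}Z_{\{i_a:a\in B\}}$.

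Let $\pi_G$ be the partition of the roots by the components of $G$. In the enlarged system, the sum attached to $G$ equals $t_G(\bi)$ if $\pi_G$ is finer than $\pi$, and $0$ otherwise. The coefficients $a_G$ are the same for both systems. So \eqref{eq:zexp} gives
\[
\kappa_\bi=\sum_{G\in\cD_p}\Big(\sum_{\pi\text{ coarser than }\pi_G}\mu(\pi)\Big)t_G(\bi)\,a_G+O(\delta^{(M+1)/2}).
\]
By the defining property of the M\"obius function of the partition lattice, the inner sum is $1$ if $\pi_G$ has one block and $0$ otherwise. This is \eqref{eq:kexp}. \qed

\subsection{Proof of Proposition~\ref{prop:lattice}}\label{sec:lattice}
Define $J:\Z^d\to\R$ by $J(z)=|z|^{-\alpha}$ for $z\ne0$ and $J(0)=\chi$. Given a labelling $\jmath$ of the vertices, the length of an edge $a\to b$ is $[\jmath(a)-\jmath(b)]$.

\emph{Step 1: graphs without bridges.} Let $G$ have $e\ge1$ edges and no bridge, and let $R\in\{1,2,4,\dots\}$. Consider the labellings whose longest edge has length in $[R,2R)$. There are $e$ choices for a longest edge, and its weight is at most $C\eps R^{-\alpha}$. The rest of the graph is connected, so we may sum along one of its spanning trees. Each tree edge contributes at most $\sum_{[z]<2R}|v(z)|\le C\eps R^{d-\alpha}$. Each remaining edge contributes at most $C\eps\le C\eps R^{d-\alpha}$. The total contribution of these labellings to $|t|_G$ is thus at most
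\begin{equation}\label{eq:dyadic}
e\,C\eps R^{-\alpha}\,(C\eps R^{d-\alpha})^{e-1}\le C'^{\,e}\,\eps^eR^{d(e\beta-1)} .
\end{equation}
The same bound holds on $\Z^d$ with $\eps J$ in place of $v$. On $\Lambda$, only $R\le\sqrt d\,L$ occurs. Note that $\eps^eL^{d(e\beta-1)}=1/N$.

Suppose that $e\beta\ge1$. Summing \eqref{eq:dyadic} over $R$ gives $|t|_G\le C^e\ell_N/N$ when $e\ge2$. The logarithm arises only if $e\beta=1$, and the constant is uniform because the positive values of $e\beta-1$ are bounded away from zero. If $e=1$, then $\beta=1$, $G$ is a loop, and $|t|_G=|r|=O(1/N)$. In these cases we set $\zeta_G=0$.

Suppose that $e\beta<1$. There are finitely many such graphs. By \eqref{eq:dyadic}, $|t|_G\le C\eps^e$, and the sum over labellings in $\Z^d$
\begin{equation}\label{eq:zetaG}
\zeta_G:=\sum_{\jmath:\ \jmath(\mathrm{root})=0}\ \prod_{\text{edges }a\to b}J(\jmath(a)-\jmath(b))
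\end{equation}
converges absolutely. Let $r_1=\min(r_0,\frac1{4e})$. By \eqref{eq:dyadic}, the labellings with an edge longer than $r_1L$ contribute $O(1/N)$ both to $t_G$ and to $\eps^e\zeta_G$. The other labellings stay within distance $L/4$ of the root. So they correspond bijectively between $\Lambda$ and $\Z^d$, with the same edge lengths.

For $|z|\le r_1L$ we have $v(z)=\eps J(z)$, except that $v(0)-\eps J(0)=O(1/N)$. Replace $v$ by $\eps J$ one edge at a time. Each replacement costs $O(1/N)$, because the rest of the graph is connected and both weights have bounded sums over $|z|\le r_1L$. We conclude that, in all cases,
\begin{equation}\label{eq:bridgeless}
|t_G-\eps^e\zeta_G|\le C^e\ell_N/N,\qquad|t|_G\le C^e(\eps^e+\ell_N/N).
\end{equation}

\emph{Step 2: general graphs.} By translation invariance, $t_G$ does not depend on the choice of the root. If a bridge separates $G$ into $G_1$ and $G_2$, then $t_G=t_{G_1}t_{G_2}\sum_zv(z)$, where
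\[
\sum_zv(z)=s+2r=s+2\chi\eps+O(1/N).
\]
Remove all the $e(G)-e'$ bridges, and let $G_1,\dots,G_l$ be the remaining components that contain an edge. Then $t_G$ is a product of at most $e(G)$ factors, and \eqref{eq:bridgeless} gives
\[
t_G=(s+2\chi\eps)^{e(G)-e'}\,\eps^{e'}\,\zeta_{G_1}\cdots\zeta_{G_l}+O(C^{e(G)}\ell_N/N).
\]
Let $c_k(G)$ be the coefficient of $\eps^k$ in this polynomial. Then $\sum_k|c_k(G)|\le C^{e(G)}$, and $\eps^k\le1/N$ for $k\ge1/\beta$. This proves the first claim. The same factorization for $|v|$, with $\sum_z|v(z)|\le S$, proves the second. \qed

\subsection{Proof of Proposition~\ref{prop:variance}}\label{sec:variance}
By \eqref{eq:summable}, $\Var f_i(X_i)=\|\bar f_i\|^2+O(\delta)$. For $i\ne j$, the covariance of $f_i(X_i)$ and $f_j(X_j)$ is $\cro{\kappa_{ij}}{\bar f_i\otimes\bar f_j}$. We use \eqref{eq:kexp} with $M$ so large that $N\delta^{(M+1)/2}=O(\delta)$. By \eqref{eq:tree}, the connected graphs of order at least two contribute $O(\delta)$ after summation over $j$. Also $\|y_{ii}\|=O(\delta)$. Hence
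\begin{equation}\label{eq:var1}
\Var\cS_N(f)=\frac1N\sum_i\|\bar f_i\|^2+\frac1N\sum_{i,j}\cro{y_{ij}}{\bar f_i\otimes\bar f_j}+O(\delta).
\end{equation}

We now solve \eqref{eq:y}. Let $K^{(e)}=\cK_1^{e-1}K$ for $e\ge1$. This is a stochastic integral with respect to the Brownian motion of its first variable. Consequently, for almost every fixed $Y$, the conditional expectation of $K^{(e)}(\cdot,Y)$ given $\cF_t$ is $K^{(e)}_t(\cdot,Y)$. So $K^{(e+1)}(\cdot,Y)=\cK[K^{(e)}(\cdot,Y)]$, and $K^{(e)}$ is the kernel of $\cK^e$.

Thus $R_{ij}:=\sum_{e\ge1}(v^e)_{ij}K^{(e)}$ is the kernel of the operator $R=\sum_{e\ge1}v^e\otimes\cK^e$ on $\R^\Lambda\otimes L^2(P)$. By the Burkholder--Davis--Gundy inequality, $\cK_1$ satisfies a bound of the form \eqref{eq:volterra} in $L^4$, so $R_{ij}\in L^4$. By construction,
\begin{equation}\label{eq:R}
\mathrm dR_{ij,t}(X,X')=\Big(v_{ij}\bG_t(X,X')+\sum_lv_{il}\int\bG_t(X,Y)R_{lj,t}(Y,X')P(\mathrm dY)\Big)\cdot\mathrm dW_t(X).
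\end{equation}
Define
\[
\tilde y_{ij,t}(X,X'):=R_{ij,t}(X,X')+R_{ji,t}(X',X)+\sum_l\int R_{il,t}(X,Y)R_{jl,t}(X',Y)P(\mathrm dY).
\]
The two factors in the last term are driven by the independent Brownian motions $W(X)$ and $W(X')$, so It\^o's product rule has no bracket term. By \eqref{eq:R} and \eqref{eq:fubini}, the coefficient of $\mathrm dW_t(X)$ in $\mathrm d\tilde y_{ij,t}$ is
\begin{multline*}
v_{ij}\bG_t(X,X')+\sum_lv_{il}\int\bG_t(X,Y)\Big\{R_{lj,t}(Y,X')+R_{jl,t}(X',Y)\\
+\sum_{l'}\int R_{ll',t}(Y,Y')R_{jl',t}(X',Y')P(\mathrm dY')\Big\}P(\mathrm dY).
\end{multline*}
The expression in braces is $\tilde y_{lj,t}(Y,X')$. The coefficient of $\mathrm dW_t(X')$ is symmetric. So $\tilde y$ solves \eqref{eq:y}, and $\tilde y=y$.

In other words, $y$ is the kernel of $(I+R)(I+R)^*-I$. The main term of \eqref{eq:var1} is therefore $\frac1N\sum_j\|((I+R)^*\bar f)_j\|^2$, which is \eqref{eq:variance}. \qed

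\subsection{Proof of Proposition~\ref{prop:nonzero}}\label{sec:nonzero}
(1) Both $q$ and $(I-s\cK)\rho_2$ are stochastic integrals with respect to $W$. We examine their integrands in $L^2$ as $t\to0$. By continuity and dominated convergence, $\bG_t\to\bG_0$ and $b_t(X_t)\to b_0:=b_0(X_0)$ in every $L^p$, $p<\infty$. Hence
\[
K_t(X,Y)=\bG_0(X,Y)\cdot W_t(X)+o(\sqrt t),\qquad(\rho_1)_t=\chi\,b_0\cdot W_t+o(\sqrt t).
\]
Let $\Sigma(X)=\int\bG_0\bG_0^\top(X,Y)P(\mathrm dY)$. This matrix is $\cF_0$-measurable and positive semidefinite, and it is nonzero with positive probability. Since $W_t(Y)$ is centered and independent of $Y_0$, the integrands of $\cQ K'$ and of $\cK\rho_1$ are $o(\sqrt t)$. That of $\cQ(\rho_1\otimes\rho_1)$ is $O(t)$. So, by \eqref{eq:rho12}, the integrands of $q$ and of $(I-s\cK)\rho_2$ are respectively
\[
\Sigma W_t+o(\sqrt t)\qquad\text{and}\qquad(\chi^2b_0b_0^\top+\chi_2\Sigma)W_t+o(\sqrt t).
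\]
Since $\chi_2>0$, both are nonzero for all small $t>0$.

(2) Take $m=n=1$, $c=0$ and $\theta_{i,0}=0$. Let $\omega$ equal $2$ with probability $\frac13$ and $-1$ with probability $\frac23$. Fix $a\ge0$, and let $\Gamma$ be a smooth compactly supported function of $\omega'$ alone, equal to $\omega'-a$ at these two points. Under $P$ we have $\theta_t=W_t-ast$. In the particle system, the particle at the origin satisfies
\[
\theta_{0,T}=B_{0,T}-asT+TU_N,\qquad U_N:=\sum_jw_{0j}\omega_j-ar .
\]
Let $U=\sum_{j\in\Z\setminus\{0\}}|j|^{-\alpha}\omega_j-a\chi$. The series converges in every $L^p$, $p<\infty$, since $\bE\omega=0$ and $\alpha>\frac12$. By Lemma~\ref{lem:riemann} and \eqref{eq:powers}, the $p$th cumulant of $U_N$ is $\eps^p$ times that of $U$, up to $O(1/N)$. Hence $\bE U_N^p=\eps^p\,\bE U^p+O(1/N)$ for every $p$. Expand $\bE\exp(\mathrm iTU_N)$ by Taylor's formula, with a remainder of even order at least $1/\beta$, and compare with \eqref{eq:mean}. This gives
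\[
\int\exp(\mathrm i\theta_T)\,\rho_k\dd P=\exp\Big(-\frac T2-\mathrm iasT\Big)\frac{(\mathrm iT)^k}{k!}\,\bE U^k,\qquad1\le k<1/\beta .
\]
Now $\bE\omega^k=(2^k+2(-1)^k)/3$ is zero for $k=1$ and positive for $k\ge2$. Moreover $-a\chi\ge0$. Expanding the power, we get $\bE U^k\ge\bE\omega^k>0$ for $k\ge2$. For $a=1$ we also have $\bE U=-\chi>0$, which gives the first model. For $a=0$ the law $P$ does not depend on $s$, which gives the second. \qed

\end{document}
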